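\documentclass{article}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Symplectic aspects of orbit spaces}
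\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lerman, Montgomery and Sjamaar conjectured that for a proper action of $G$ on $M$, the symplectic reduction $T^*M\sslash G$ depends only on the smooth structure of $M/G$. We prove this for all actions with finite principal isotropy groups, and more generally whenever each slice representation has finite principal isotropy groups or is polar. For arbitrary proper actions we show that a diffeomorphism of orbit spaces induces a homeomorphism of the reductions which is symplectic on every stratum. The main step is a normality theorem for symplectic quotients of orthogonal representations.
\end{abstract}

\section{Introduction}

Let a Lie group $G$ act properly on a manifold $M$, with connected orbit space $Q=M/G$. By definition $C^\infty(Q)=C^\infty(M)^G$, and a diffeomorphism of orbit spaces is a homeomorphism which identifies these algebras. The connected components of the orbit types are the strata of $Q$. We write $\mathring Q$ for the principal stratum and call the strata of codimension one \emph{walls}.

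The lifted action on $T^*M$ has a moment map $\mu$, whose zero set consists of the covectors conormal to the orbits. A function on the reduction $T^*M\sslash G=\mu^{-1}(0)/G$ is smooth if it is induced by an element of $C^\infty(T^*M)^G$. These functions form a Poisson algebra, and the orbit types divide $T^*M\sslash G$ into connected symplectic manifolds, its \emph{pieces} (\cite{SL}, \cite{BL}). An isomorphism of reductions is a homeomorphism which identifies the Poisson algebras. The following is Conjecture 3.7 of Lerman, Montgomery and Sjamaar \cite{LMS}.

\begin{conjecture}\label{conj}
If the orbit spaces $M/G$ and $M'/G'$ of two proper actions are diffeomorphic, then $T^*M\sslash G$ and $T^*M'\sslash G'$ are isomorphic.
\end{conjecture}

An isometric action of a compact group is polar if some closed submanifold $\Sigma$, a section, meets all orbits orthogonally. In that case $M/G$ is diffeomorphic to $\Sigma/\Pi$, where $\Pi$ is the generalized Weyl group \cite{PT}. Chen and Ou \cite{CO} confirmed the conjecture for this pair of actions.

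\begin{theorem}[Chen--Ou]\label{CO}
For a polar action, the restriction $C^\infty(T^*M)^G\to C^\infty(T^*\Sigma)^\Pi$ is a surjective Poisson homomorphism, and it induces an isomorphism $T^*\Sigma\sslash\Pi\cong T^*M\sslash G$.
\end{theorem}

In this paper we do without sections. There is only one natural candidate for the isomorphism, by the following observation.

\begin{proposition}\label{dense}
A diffeomorphism of orbit spaces maps strata onto strata. The manifold $T^*\mathring Q$ is open and dense in $T^*M\sslash G$.
\end{proposition}

We say that a real representation of a compact group is \emph{FPI} if its principal isotropy groups are finite. We call a proper action \emph{admissible} if each slice representation, after dividing by its kernel, is FPI or polar. Every action with finite principal isotropy groups is admissible. So is every polar action \cite{PT}, and every action of a group with abelian identity component. Our main result is the following.

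\begin{theorem}\label{main}
Let $\phi:M/G\to M'/G'$ be a diffeomorphism between the orbit spaces of two proper actions.
\begin{enumerate}
\item[(a)] The cotangent lift of $\phi$ over the principal strata extends uniquely to a homeomorphism
$$\Phi:\ T^*M\sslash G\to T^*M'\sslash G',$$
and $\Phi$ maps each piece symplectomorphically onto a piece.
\item[(b)] If the action on $M$ is admissible, then $\Phi^*$ is a Poisson homomorphism $C^\infty(T^*M'\sslash G')\to C^\infty(T^*M\sslash G)$.
\item[(c)] If both actions are admissible, then $\Phi$ is an isomorphism.
\end{enumerate}
\end{theorem}

Theorem \ref{CO} is the case $\phi:\Sigma/\Pi\to M/G$ of (c). For an example without sections, let $O(n)$, $U(n)$ and $Sp(n)$, $n\ge2$, act on pairs consisting of a Hermitian matrix and a vector over $\R$, $\C$ and $\HH$. These three representations are FPI and have the same orbit space. For some orbit spaces no hypothesis on the actions is needed.

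\begin{corollary}\label{cor}
Conjecture \ref{conj} holds if $M/G$ has no walls. It also holds if $M/G$ is diffeomorphic to an orbifold.
\end{corollary}

We do not prove the whole conjecture. What remains open is the smoothness of the homeomorphism $\Phi$ when an effective non-polar slice representation has principal isotropy groups of positive dimension.

Theorem \ref{main} comes from an intrinsic description of invariant tensors. Near a point of a wall, $Q$ is a half-space with coordinates $u\ge0,s_1,s_2,\dots$. Let $\cT^m(Q)$ be the space of symmetric maps $T:C^\infty(Q)^m\to C^\infty(Q)$ which are derivations in each argument and satisfy, in such coordinates,
\begin{equation}\label{wall}
T(u,\dots,u,s_{i_1},\dots,s_{i_{m-j}})\ \text{ is divisible by }\ u^{\lceil j/2\rceil},\qquad 0\le j\le m.
\end{equation}
This says that $T$ is smooth after the substitution $u=y^2$, so it does not depend on the coordinates. An invariant section $F$ of $S^mTM$ defines $\bar F(f_1,\dots,f_m)=F(df_1,\dots,df_m)$.

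\begin{theorem}\label{lift}
For every proper action, $\bar F\in\cT^m(Q)$. If the action is admissible, every element of $\cT^m(Q)$ is of the form $\bar F$.
\end{theorem}

The algebraic result behind this is the following.

\begin{theorem}\label{normal}
Let $V$ be an FPI representation of a compact Lie group $K$, and let $I\subseteq\R[T^*V]^K$ be the ideal of invariants vanishing on $\mu^{-1}(0)$. Then $X_0=\operatorname{Spec}\big(\C\otimes\R[T^*V]^K/I\big)$ is normal and has symplectic singularities.
\end{theorem}

For $m=1$, Theorem \ref{lift} holds for all actions by Schwarz's lifting theorem \cite{S80}. Mendes \cite{Me} extended tensors from sections of polar actions, and conditions like (\ref{wall}) appear for finite groups in \cite{KLM}. The closest general results concern $2$-large actions of complex reductive groups. For these, Schwarz \cite{S95} lifted differential operators, and Herbig, Schwarz and Seaton \cite{HSS} and Fu and Liu \cite{FL} showed that the reduction has symplectic singularities. Fu and Liu also identified it with the affine closure of the cotangent bundle of the smooth part of the quotient. If $V_\C$ is $2$-large, then $V$ is FPI and $V/K$ has no walls. Theorem \ref{normal} allows walls. Its conclusion is predicted by Conjecture 1.2 of \cite{HSS}, where the cases of tori and $SU(2)$ are also proved.

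The main difficulty comes from walls with slice representation $(SU(2),\HH)$, which also need separate treatment in \cite{S80}. They make the complex reduction reducible, and $X_0$ is only one of its components. In section 2 we bound the depth of the complex reduction. The induction over slices is modelled on Crawley-Boevey's work on quivers \cite{CB}, and the isotropy of the null fibre is familiar from Lusztig's nilpotent varieties \cite{Lus}. In section 3 we order the components, as one shells a simplicial complex, and prove Theorem \ref{normal} by extending functions across them one at a time. The other statements are proved in section 4. For polar slices we rely, as \cite{CO} does, on Tevelev's restriction theorem \cite{Tev}.

\section{The complex reduction of an orthogonal representation}

In sections 2 and 3, $K$ is a compact Lie group and $G=K_\C$. We fix an FPI representation $V$ of $K$ with an invariant inner product, and put
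$$n=\dim V,\qquad d=n-\dim K=\dim V/K.$$
Let $Y=V_\C\oplus V_\C=V_\C\otimes\C^2$, with its symplectic form $\omega$ and moment map $\mu_a(x,\xi)=\langle ax,\xi\rangle$, $a\in\fg$. Let $N\subseteq Y$ be the scheme $\mu^{-1}(0)$, and
$$X=\operatorname{Spec}\C[N]^G,\qquad Z=\operatorname{Spec}\C[V_\C]^G.$$
We write $X(K,V)$ and so on when necessary. The projection $(x,\xi)\mapsto x$ induces $\pi:X\to Z$. The group $S=SL_2(\C)$ acts on the factor $\C^2$, and hence on $N$ and $X$. The components of its moment map are
\begin{equation}\label{sl2}
\langle x,x\rangle,\qquad\langle x,\xi\rangle,\qquad\langle\xi,\xi\rangle,
\end{equation}
and they span an irreducible $S$-module.

We use the Kempf--Ness theorem (\cite{KN}, \cite{S89}) in the following form, which holds for every real representation.

\medskip
\noindent{\bf (KN)} For a real point $(x,\xi)$ of $N$, the orbit $G(x+i\xi)$ is closed and has stabilizer $(K_x\cap K_\xi)_\C$. The resulting map $T^*V\sslash K\to Z$ is a homeomorphism.
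\medskip

In particular the closed orbits with finite stabilizer form a dense open subset of $Z$. The part of $N$ above it is a vector bundle over an open subset of $V_\C$, and its real points are Zariski dense. By Proposition \ref{dense}, the closure of its image in $X$ is the variety $X_0$ of Theorem \ref{normal}. Thus $X_0$ is an irreducible component of $X$.

For $\lambda\in i\fk$, or a conjugate of such an element, let $\rho_V(\lambda)$ and $\rho_\fg(\lambda)$ be the sums of the absolute values of its eigenvalues on $V_\C$ and $\fg$. Inequalities between these functions were related to generic stabilizers by Benoist and Kobayashi \cite{BK}.

\begin{lemma}\label{num}
(a) A real representation $V$ is FPI if and only if $\rank(\lambda|_{V_\C})>\rank(\operatorname{ad}\lambda)$ for all $0\ne\lambda\in i\fk$.

(b) If $V$ is FPI, then $\rho_\fg\le\rho_V$ and $\rank K\le d$.
\end{lemma}

\begin{pf}
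The inequality in (a) gives $\dim K\cdot V^\lambda<n$. There are countably many conjugacy classes of circles in $K$, so almost every vector has finite stabilizer.

Now let $V$ be FPI. We use induction on $d$. If $d=0$, then $V=0$ and $K$ is finite. For $0\ne y\in V$, write the slice representation as $\R y\oplus V_1$. Then $(K_y,V_1)$ is FPI with orbit space of dimension $d-1$, and $V\oplus\fk_y\cong V_1\oplus\R\oplus\fk$ as $K_y$-modules. Some $y\neq0$ has $\rank K_y\ge\rank K-1$, which gives $\rank K\le d$. If $\lambda$ kills some $y\ne0$, the other two inequalities at $\lambda$ follow by induction. If it does not, then $\rank(\lambda|_{V_\C})=n>\rank(\operatorname{ad}\lambda)$. This proves (a).

Let $\ft\subseteq\fk$ be a Cartan subalgebra. The kernels of the nonzero weights cut $i\ft$ into pointed cones, and $\rho_V-\rho_\fg$ is concave on each of them. If $\rank K\ge2$, every extreme ray lies in the kernel of a weight. There $\rho_V-\rho_\fg\ge0$, so this holds everywhere. If $\fk$ is abelian there is nothing to prove. If $\fk=\mathfrak{su}(2)$ and $\lambda$ is a coroot, then $\rho_\fg(\lambda)=4\le\rho_V(\lambda)$ for every nontrivial real representation.
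\end{pf}

Suppose that $H\subseteq G$ is reductive and $V_\C\cong\fg/\fh\oplus W$ as $H$-modules. A module is orthogonal exactly when it is self-dual and its symplectic irreducible summands have even multiplicity. Hence $W$ is orthogonal. As an $H^0$-module, $W=\C^k\oplus V'_\C$, where $V'$ is a real representation without fixed vectors of a maximal compact subgroup $K'\subseteq H^0$. By Lemma \ref{num}(a), $V'$ is FPI, and $\dim V'/K'=d-k$. Put $\Gamma=H/H^0$. We use this in two situations.

\medskip
\noindent{\bf (S1)} Let $x\in V_\C$ have closed orbit and $H=G_x$. By Luna's slice theorem \cite{Lu}, over a neighborhood of the image of $x$, the map $\pi$ is isomorphic to the quotient by $\Gamma$ of
$$\C^{2k}\times X(K',V')\to\C^k\times Z(K',V')$$
over a neighborhood of $0$.

\medskip
\noindent{\bf (S2)} Let $z\in N$ have closed orbit and $H=G_z$. Then $Y\cong2(\fg/\fh)\oplus Y_z$, where $Y_z=(\fg z)^\omega/\fg z$. So $V_\C\cong\fg/\fh\oplus W$ with $Y_z\cong W\otimes\C^2$. The last isomorphism can be chosen symplectic, since invariant symplectic forms on an $H$-module are all equivalent. By the symplectic slice theorem \cite{Lo}, the analytic germ $(X,[z])$ is isomorphic, with its Poisson structure, to the germ at $0$ of
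$$(\C^{2k}\times X(K',V'))/\Gamma.$$

Both isomorphisms come from equivariant identifications of saturated open subsets of $N$ and of $G\times_H(\C^{2k}\times N(K',V'))$. So they preserve stabilizers.

In (S2) we call $(K',V')$ the \emph{type} of $[z]$. A \emph{leaf} is a connected component of the set of points of $X$ with a given conjugacy class of $H^0$. In the local model it is $\C^{2k}/\Gamma$. If $z\ne0$, the leaf contains the curve $[tz]$, so $k\ge1$. This allows induction on $d$.

\begin{lemma}\label{depth}
The scheme $X$ is reduced, of pure dimension $2d$, and has depth at least $d$ at $0$. The normalization of each component of $X$ has symplectic singularities.
\end{lemma}

\begin{pf}
Let $\mathcal N$ be the fibre of $N\to X$ over $0$. By the Hilbert--Mumford criterion it is a finite union of sets $G\cdot C$. Here $C$ is a component of $N\cap Y_+$, and $Y_+$ is the sum of the positive weight spaces of a one-parameter subgroup. Let $z$ be a smooth point of $C$. Then $T_zC\subseteq Y_+$ is isotropic. Also $d\mu$ vanishes on $T_zC+\fg z$, which means that $\fg z$ is $\omega$-orthogonal to this space. So $T_zC+\fg z$ is isotropic, and $\dim\mathcal N\le n$.

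We use induction on $d$, the case $d=0$ being trivial. By (S2), $N\setminus\mathcal N$ has dimension $n+d=2n-\dim G$. Hence $N$ is a complete intersection, and $\mathcal N$ has codimension at least $d$ in it. So $H^i_{\mathcal N}(N,\cO)=0$ for $i<d$. The invariant part of this group is $H^i_{\{0\}}(X,\cO)$, which gives the bound on the depth. By (S2), $X\setminus0$ is reduced of pure dimension $2d$. Since the depth at $0$ is positive, so is $X$.

Let $\tilde X$ be the normalization of a component. It is a cone with a vertex $o$. Finite symplectic quotients of symplectic singularities are symplectic \cite{Be}, so $\tilde X\setminus o$ has symplectic singularities by (S2). The form $\omega^d$ trivializes the canonical sheaf of $\tilde X$, and $|\omega^d|^2$ is locally integrable away from $o$. It has positive weight under scaling, so summing a geometric series shows that it is integrable near $o$. Thus $\tilde X$ has canonical singularities and is rational Gorenstein. Such a variety has symplectic singularities as soon as its smooth part has a symplectic form (\cite{Na}, Theorem 6).
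\end{pf}

We describe the types with $d=1$. By Lemma \ref{num}(b) they are $(S^1,\C)$, with any nonzero weight, and $(SU(2),\HH)$. Let $\cC\cong\C^2/\pm1$ be the nilpotent cone of $\fsl$. For $(S^1,\C)$, the functions (\ref{sl2}) identify $X$ with $\cC$.

For $(SU(2),\HH)$, the space $Y$ consists of pairs of vectors in the orthogonal space $\C^4$, and $\mu$ is their Gram matrix. Note that $\det\mu$ is an irreducible quartic. The variety $N$ has two components $N^0,N^1$, one for each family of isotropic planes. The invariants are generated by the wedge product
$$(m^0,m^1):\ Y\to\Lambda^2\C^4=\fsl\oplus\fsl.$$
Here $m^0$ is the moment map (\ref{sl2}), and $m^1$ is the moment map of right multiplication on $\HH$. Hence
\begin{equation}\label{two}
X(SU(2),\HH)=\cC^0\cup\cC^1,\qquad\cC^0=\cC\times0,\quad\cC^1=0\times\cC,
\end{equation}
and $X_0=\cC^0$. This example is well known, see \cite{HSS}.

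The following vanishing result will let us pass from one component to the next.

\begin{lemma}\label{van}
Let $W$ be an affine variety with symplectic singularities, $\dim W\ge6$, and $o\in W$. Let $D$ be a union of components of the singular locus which have codimension two in $W$, with radical ideal $\cI_D$. Then $H^1(W\setminus o,\cI_D)=0$.
\end{lemma}

\begin{pf}
We must show that $H^2_{\{o\}}(W,\cI_D)=0$. At the generic point of each component $D_j$ of $D$, $W$ has a Du Val singularity. Choose one crepant divisor $E_j$ with center $D_j$. By \cite{BCHM}, Corollary 1.4.3, there is a projective birational morphism $p:W'\to W$, with $W'$ $\mathbb Q$-factorial, whose exceptional divisors are exactly the $E_j$. Then $W'$ is canonical and $K_{W'}=0$.

Put $E=\sum E_j$, and choose an effective divisor $\Theta\sim-E$. For small $\epsilon>0$, replace $W'$ by a minimal model of $(W',\epsilon\Theta)$ over $W$ (\cite{BCHM}, Theorem 1.2). No $E_j$ is contracted, because $-E$ is already relatively ample over the generic point of $D_j$. So we may assume that $-E$ is $p$-nef.

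Now $p_*\cO(-E)=\cI_D$, and the higher direct images vanish by the Kawamata--Viehweg theorem. The sheaf $\cO(-E)$ is Cohen--Macaulay (\cite{KM}, Corollary 5.25). Therefore
$$H^2_{\{o\}}(W,\cI_D)=H^2_{p^{-1}(o)}(W',\cO(-E))=0,$$
provided $p^{-1}(o)$ has codimension at least $3$. It suffices to check this on a crepant terminalization $W''\to W'$. Since $W''$ is smooth in codimension two, a component of the fibre over $o$ of codimension at most two would meet the smooth part of $W''$, which is symplectic. But the fibre is isotropic (\cite{Ka}, Lemma 2.9), so this component has codimension at least $\frac12\dim W\ge3$, a contradiction.
\end{pf}

\section{Normality of the main component}

A point $[z]\in X$ is a \emph{double point} if its type is $(SU(2),\HH)$. It is a \emph{square point} if its type is the product $(SU(2)^2,\HH^2)$. The germ $(N,z)$ then has two, respectively four, irreducible components, which we call \emph{branches}. They correspond to the sets $N^a$, respectively $N^a\times N^b$. Two branches are \emph{neighbors} if they differ in exactly one factor, that is, if they meet in codimension one. Each branch dominates a component of $X$.

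A \emph{height} is a real function on the set of components of $X$ with the following property: at every double or square point, neighboring branches have different heights, and exactly one branch has no lower neighbor. To construct a height we need the following lemma.

\begin{lemma}\label{tree}
Let $K$ be connected. Let $L$ be a leaf of type $(SU(2)^j,\HH^j)$, $0\le j\le2$, with $\pi(L)=\{0\}$, and put $k=d-j$. Then, up to a finite cover,
$$K=\prod_{u=1}^kSU(2)_u\times\prod_{v=1}^jSU(2)_v,\qquad V=\bigoplus_u\HH_u\oplus\bigoplus_v\HH_v,$$
where $u$ and $v$ run over disjoint index sets. Each factor acts on its own summand from the left. In addition, each $\HH_v$ may be acted on from the right by one factor $SU(2)_{p(v)}$ of the first kind. There are no other actions. The leaf is $L=(\cC^1\setminus0)^k$, with all coordinates $z_v$ equal to zero.
\end{lemma}

\begin{pf}
The group $S$ preserves $L$, and $\langle x,x\rangle$ vanishes on $L$. So all the functions (\ref{sl2}) vanish on $L$. In the local model (S2), $L$ is the image of the symplectic subspace fixed by $H^0$. Hence $S$ fixes $L$ pointwise.

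Let $z$ have closed orbit and represent a general point of $L$, and let $\fh=\fg_z=\bigoplus\fh_v$. The stabilizer of $z$ in $G\times S$ is reductive and maps onto $S$. So its Lie algebra is the sum of $\fh$ and the graph of a homomorphism $\psi:\fsl\to\fg$ which commutes with $\fh$. Let $R_i$ be the irreducible $\fsl$-module of dimension $i+1$, and $E_v$ the standard module of $\fh_v$. As modules over $\fh\oplus\fsl$, with $\fsl$ acting on $V_\C$ and $\fg$ through $\psi$,
\begin{equation}\label{mod}
V_\C\otimes R_1\ \cong\ 2(\fg/\fh)\ \oplus\ \C^{2k}\ \oplus\ \bigoplus_vE_v\otimes M_v.
\end{equation}
Here $\C^{2k}=T_{[z]}L$ is trivial, and each $M_v$ is an $\fsl$-module of dimension $4$.

\emph{Step 1.} Let $h_\psi$ and $h_v$ be the standard semisimple elements of $\psi(\fsl)$ and $\fh_v$. Put $\lambda=h_\psi+\sum\nu_vh_v$, where the $\nu_v$ are real and $|\nu_v|\ge3$. We add the absolute values of the eigenvalues on the two sides of (\ref{mod}). The contribution $8|\nu_v|$ of $E_v\otimes M_v$ equals that of two copies of $\fh_v$. So, with $w$ running over the eigenvalues of $\lambda$ on $V_\C$,
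$$\sum_w\max(|w|,1)=\rho_\fg(\lambda)\le\rho_V(\lambda)=\sum_w|w|$$
by Lemma \ref{num}(b). Hence $\lambda$ is invertible on $V_\C$, and $\rho_\fg(\lambda)=\rho_V(\lambda)$. Near $\lambda$ in the real part of a Cartan subalgebra, $\rho_V$ is linear, while $\rho_\fg\le\rho_V$ is convex. So $\rho_\fg$ is linear there too, and $\lambda$ is regular in $\fg$.

This holds for all such $\nu_v$. It follows that when $j=2$, no root and no weight of $V_\C$ is nonzero on both $h_1$ and $h_2$.

\emph{Step 2.} Let $\fl$ be the centralizer of $\fh$ in $\fg$, and let $\ft_H$ be the span of the $h_v$. Taking $\fh$-invariants in (\ref{mod}) gives
$$V_\C^\fh\otimes R_1\cong2\fl\oplus\C^{2k}.$$
Thus $V_\C^\fh$ contains $2kR_1$, and then $\fl$ contains $kR_2$.

Next take $\ft_H$-invariants. By Step 1, $h_\psi$ is invertible on $V_\C^{\ft_H}$, so this is a sum of modules $R_i$ with $i$ odd. Hence $(\fg/\fh)^{\ft_H}$ is a sum of modules $R_i$ with $i$ even. Each has a zero weight, and $\lambda$ is regular, so their number is $\rank K-j\le k$. As $\fl\subseteq(\fg/\fh)^{\ft_H}$, we get
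\begin{equation}\label{levi}
\rank K=k+j,\qquad\fg^{\ft_H}=\fl\oplus\ft_H,\qquad\fl\cong kR_2,\qquad V_\C^\fh\cong2kR_1.
\end{equation}
So $\fl$ is semisimple of rank $k$ and dimension $3k$. That is, $\fl=\bigoplus\fl_u$ with $\fl_u\cong\fsl$, and $\psi$ is diagonal. Every irreducible summand of $V_\C^\fh$ is therefore the standard module $E_u$ of one factor. Each $E_u$ occurs, because $\fl\cap\fg_z=0$. It has even multiplicity, because $V_\C^\fh$ is orthogonal. Hence $V_\C^\fh=\bigoplus2E_u$.

\emph{Step 3.} We claim that $\fg=\fl\oplus\fh$. This subalgebra has full rank. So if the claim fails, some simple ideal $\fs$ of $\fg$ has rank $r\ge2$ and contains $r$ of the factors $\fl_u,\fh_v$. It contains some $\fh_v$, since otherwise $\fs\subseteq\fl$. The roots of $\fs$ which are nonzero on $h_v$ span the dual of its Cartan subalgebra. So by Step 1, $\fs$ contains only one $\fh_v$, and therefore $r-1$ factors $\fl_u$.

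Half of a root of $\fl_u$ is a weight of $V_\C$. This forces $\fs$ to be of type $C_r$, and the roots of these $\fl_u$ to be long. If $r\ge3$, half the sum of two of them is a root which vanishes on $\ft_H$ and is not a root of $\fl$. This contradicts (\ref{levi}). So $\fs=\mathfrak{sp}_4\supseteq\fl_u\oplus\fh_v$.

By (\ref{mod}), the nontrivial part of the $\fh_v$-module $V_\C$ is then $4E_v$. So the nontrivial part of the $\fs$-module $V_\C$ is $\C^4\otimes A\oplus\C^5\otimes B$, where
$$\C^4=E_u\oplus E_v,\qquad\C^5=(E_u\otimes E_v)\oplus\C,\qquad\dim A+2\dim B=4.$$
If $\fh$ has a second factor, it acts trivially on $A$ and $B$ by Step 1. Since $E_u$ occurs twice in $V_\C^\fh$, we get $\dim A=2$ and $\dim B=1$. But then $V_\C^\fh$ has a one-dimensional $\fl$-submodule, contrary to Step 2. This proves the claim.

Now (\ref{mod}) gives the decomposition of $V$. The algebra $\fl$ acts on $\HH_v$ through the centralizer of $\fh_v$, so either trivially or through one factor by right multiplication. Finally, $L$ is a component of the smooth part of $(\cC^0\cup\cC^1)^k$ on which $\pi$ vanishes, so $L=(\cC^1\setminus0)^k$.
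\end{pf}

\begin{proposition}\label{height}
There is a height $\eta$ which is zero on $X_0$ and positive on all other components.
\end{proposition}

\begin{pf}
For a subalgebra $\fs\cong\fsl$ of $\fg$ with coroot $h$, let $\iota(\fs)=\operatorname{tr}_{V_\C}(h^2)>0$. If $\fs$ is diagonal in a direct sum of such subalgebras, $\iota(\fs)$ is the sum of their values. For a component $X_i$, let $Gx$ be the closed orbit over a general point of $\pi(X_i)$. Put
$$\eta(X_i)=\sum_\fs\frac1{\iota(\fs)},$$
where $\fs$ runs over the ideals of $\fg_x$ isomorphic to $\fsl$.

Let $L$ be a leaf of type $(SU(2)^j,\HH^j)$, $j\le2$. Choose a point of $L$ for which the closed orbit $Gx$ over its image in $Z$ has $\dim G_x$ minimal. Such points are dense in $L$. Apply (S1) at $x$. Nonzero vectors of $V'_\C$ have stabilizers of smaller dimension, so the corresponding leaf of $X(K',V')$ lies over $0\in Z(K',V')$. Thus $(K',V')$ has the form given in Lemma \ref{tree}.

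Take first $j=0$, so that $L$ is open in a component $X_i$. Then $\fg_x$ is a sum of copies of $\fsl$. Hence $\eta(X_i)>0$ unless $G_x$ is finite, that is, unless $X_i=X_0$.

For $j=1,2$ it suffices to check the defining property of a height on a dense subset of $L$, by (S2). So we may work in the representation of Lemma \ref{tree}, keeping the original function $\iota$. There $N$ is given by
$$z_v\in N^0\cup N^1,\qquad\mu(z_u)+\sum_{p(v)=u}m^1(z_v)=0,$$
where $\mu$ now denotes the moment map of $(SU(2),\HH)$. At a point $z$ representing a point of $L$, $\mu$ is a submersion at each $z_u$. So the branches are indexed by the sets $J$ of those $v$ for which $z_v\in N^1$.

The variety $Z$ is an affine space with coordinates $q_u=\langle x_u,x_u\rangle$ and $q_v=\langle x_v,x_v\rangle$. On the branch $J$, the function $q_v$ vanishes identically exactly when $v\in J$. If $u\notin p(J)$, then $\mu(z_u)=0$, so $z_u$ stays in $N^1$ and $q_u=0$. If $u\in p(J)$, the values of $z_u$ include an open piece of the irreducible quartic $\det\mu=0$, so $q_u$ does not vanish identically.

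The closed orbit with given coordinates $q$ contains the point with $x_u=\sqrt{q_u}\cdot1$ and $x_v=\sqrt{q_v}\cdot1$. For a general point of the branch $J$, its stabilizer has the following simple factors: $\fh_v$ for each $v\in J$, and the diagonal of $\fl_u\oplus\bigoplus_{p(v)=u}\fh_v$ for each $u\notin p(J)$. Therefore
$$\eta(J)=\sum_{v\in J}\frac1{\iota(\fh_v)}+\sum_{u\notin p(J)}\frac1{\iota(\fl_u)+\sum_{p(v)=u}\iota(\fh_v)}.$$
Adding $v$ to $J$ adds the term $1/\iota(\fh_v)$ and removes at most one term, which is strictly smaller. So $\eta(J)$ is strictly increasing in $J$, and $\eta$ is a height.
\end{pf}

Fix any height, and let $t\in\R$. Let $\cJ_t\subseteq\cO_X$ be the ideal of the union of the components of height less than $t$. Let $\nu:\tilde X_t\to X$ be the normalization of the union of the components of height $t$. Let $D_t\subseteq\tilde X_t$ be the closure of the set of points lying over double points whose other branch is lower.

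\begin{proposition}\label{shell}
The image of $\cJ_t\to\nu_*\cO_{\tilde X_t}$ is $\nu_*\cI_{D_t}$.
\end{proposition}

\begin{pf}
The image is clearly contained in $\nu_*\cI_{D_t}$. Equality can be checked on analytic germs. It is preserved by products with $\C^{2k}$ and by taking invariants of a finite group. In (S2) the height induces a $\Gamma$-invariant height on the cone $X(K',V')$, since the isomorphism preserves types. So we may assume that $K$ is connected and $V^K=0$. By induction on $d$, we may also assume that the statement holds on $U=X\setminus0$ for all $t$. For $d\le1$ it is clear from the description (\ref{two}).

\emph{The case $d\ge3$.} At a double point, each local component of $X$ is a quotient of $\C^{2d-2}\times\C^2$ by a finite symplectic group containing $(1,-1)$. So $D_s$ is a union of codimension two components of the singular locus of $\tilde X_s$. By Lemmas \ref{depth} and \ref{van}, $H^1(U,\nu_*\cI_{D_s})=0$ for all $s$.

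Since $X$ is reduced, the kernel of $\cJ_t\to\nu_*\cI_{D_t}$ has, over $U$, a finite filtration with quotients $\nu_*\cI_{D_s}$, $s>t$. So its $H^1$ on $U$ vanishes, and every section of $\cI_{D_t}$ lifts to a section of $\cJ_t$ over $U$. This section extends over $0$, because the depth of $X$ there is at least two.

\emph{The case $d=2$.} Away from its double points, $U$ is normal. If there are no double points, then $X$ is normal by Lemma \ref{depth}, and we are done. Otherwise $K$ has a subgroup $K'\cong SU(2)$ with
$$V\cong\fk/\fk'\oplus\R\oplus\HH$$
as $K'$-modules. We have $\rank K\le2$, $\dim V=\dim K+2$ and $K\ne K'$. The groups $SU(3)$, $Sp(2)$ and $G_2$ have no real representations without fixed vectors in dimensions $10$, $12$ and $16$, respectively. So $K$ is covered by $SU(2)\times S^1$ or $SU(2)^2$.

If $K'$ is a factor, then $V$ is the sum of $\HH$ and the fixed space of $K'$. If $K'$ is diagonal in $SU(2)^2$, its fixed vector lies in a summand $R_1\otimes R_1$ of $V_\C$, and the complement is the representation $\HH$ of one factor. In all cases we can write
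$$K=SU(2)\times K_1,\qquad V=\HH\oplus V_1,$$
where $(K_1,V_1)$ is $(S^1,\C)$ or $(SU(2),\HH)$. The group $K_1$ acts on the first summand from the right, possibly trivially.

Call the leaves consisting of double points \emph{edges}. An edge lies on exactly two components, since its branches have different heights. We claim that:
\begin{enumerate}
\item[(i)] For each edge $L$ there is a morphism $m_L:X\to\fsl$ which maps $L$ isomorphically onto $\cC\setminus0$, and vanishes on the other edges and on the components not containing $L$.
\item[(ii)] Only one component is not joined by an edge to a lower one.
\end{enumerate}

If $K_1=SU(2)$ acts trivially on the first summand, then $X=(\cC^0\cup\cC^1)^2$. Here (i) is clear, and (ii) holds because $0$ is a square point. In the other two cases we reduce by $SU(2)$ first, and obtain
$$X=\big(\cC^0\times X(K_1,V_1)\big)\cup X'',$$
where $X''$ is the quotient of $\{(c,z_1)\in\cC^1\times Y(K_1,V_1):\ c|_{\fk_1}+\mu(z_1)=0\}$. This set is irreducible. For $K_1=S^1$ it is a flat family of irreducible quadrics over $\cC^1$, and for $K_1=SU(2)$ it is the quartic $\det\mu(z_1)=0$.

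The edges come from the nonzero points of $N$ fixed by a subgroup $SL_2$. For $K_1=S^1$ there are two components and one edge, with closure $0\times X(K_1,V_1)$. We take for $m_L$ the functions (\ref{sl2}) of $z_1$. For $K_1=SU(2)$ there are three components. The first factor gives the edges with closures $0\times\cC^0$ and $0\times\cC^1$, and the diagonal gives the edge with closure $\cC^0\times0$. We take for $m_L$ the maps $m^0(z_1)$, $m^1(z_1)$ and the map $m^0$ of the first summand. They vanish on $\cC^0\times\cC^1$, $\cC^0\times\cC^0$ and $X''$, respectively. In both cases any two components are joined by an edge, which gives (ii).

Now let $X_i$ be a component of height $t$, and let $b$ be a function on its normalization which vanishes on $D_t$. We must extend $b$ to $X$ so that it vanishes on the other components of height at most $t$. If $b(0)\ne0$, then $X_i$ is not joined to a lower component. By (ii) it is the unique lowest component, and we may subtract a constant. So let $b(0)=0$.

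For each edge $L$ joining $X_i$ to a higher component, write $b|_L=b_L\circ m_L$ with a polynomial $b_L$ satisfying $b_L(0)=0$. Then $b-\sum b_L\circ m_L$ vanishes on all edges of $X_i$. By (\ref{two}) its extension by zero is regular on $U$, and by Lemma \ref{depth} it is regular on $X$. Adding $\sum b_L\circ m_L$ gives the required extension.
\end{pf}

\begin{pf}[Proof of Theorem \ref{normal}]
Apply Proposition \ref{shell} to the height of Proposition \ref{height}, with $t=0$. Then $\cJ_0=\cO_X$ and $D_0$ is empty. So every function on the normalization of $X_0$ comes from $X$, and $X_0$ is normal. It has symplectic singularities by Lemma \ref{depth}.
\end{pf}

\section{Lifting tensors and diffeomorphisms of orbit spaces}

We return to a proper action of a Lie group $G$ on $M$. Every orbit has a neighborhood $G\times_KV$, where $K$ is compact and $V$ is the slice representation. Its orbit space is $V/K$, and its reduction is $T^*V\sslash K$, with the same smooth functions and bracket (\cite{SL}, \cite{BL}). By Schwarz's theorem \cite{S75}, the smooth invariants of a representation of $K$ are the smooth functions of a set of generators of the invariant polynomials.

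\begin{pf}[Proof of Proposition \ref{dense}]
Work at $0\in V/K$, and write $V=V^K\oplus V_1$. Let $c$ be a smooth curve in $V/K$ with $c(0)=0$. The nonnegative function $|v_1|^2$ is $O(t^2)$ along $c$, and so is every invariant polynomial on $V_1$ without constant term. So the velocities of such curves, regarded as derivations at $0$, form the space $V^K$. Hence the dimension of the stratum through a point is determined by the smooth structure. The strata are the connected components of the level sets of this dimension, so they are preserved.

The part of the reduction over $\mathring Q$ is $T^*\mathring Q$. A point $(0,\xi)\in T^*V$ is a limit of points $(t\xi',\xi')\in\mu^{-1}(0)$ with $\xi'$ principal and $t\neq0$. This proves density.
\end{pf}

The next two lemmas use the notation of section 2.

\begin{lemma}\label{div}
Let $V$ be FPI. No prime divisor $E\subseteq X_0$ is mapped by $\pi$ into a subset of codimension at least two in $Z$.
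\end{lemma}

\begin{pf}
Suppose that $E$ is such a divisor, and apply (S1) at a general point of $\pi(E)$. In the model, $E$ lies over $\C^k\times0$. If $\dim Z(K',V')\le1$, the fibres of $X_0(K',V')\to Z(K',V')$ all have the same dimension, so $\pi(E)$ has codimension at most one. We may therefore assume that $d\ge2$ and $\pi(E)=\{0\}$.

The real points $(x,\xi)\in N$ with $x,\xi$ linearly independent have Zariski dense image in $X_0$. For such a point and $0\ne(a,b)\in\C^2$, the vector $ax+b\xi$ is nonzero and has closed orbit by (KN). So these points do not lie in $S\cdot E$. Hence $S\cdot E$ is not dense, and $S$ preserves $E$. It follows that the functions (\ref{sl2}) all vanish on $E$.

At a general point of $E$ the variety $X_0$ is smooth and symplectic, and the differentials of these three functions are proportional. So the $S$-orbits in $E$ have dimension at most one. As $E$ is affine, they are points. The action of $S$ on the normal line to $E$ is also trivial. Hence $S$ acts trivially on $X_0$, which is absurd.
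\end{pf}

Let $p_1,\dots,p_l$ be homogeneous generators of $\R[V]^K$. By Hadamard's lemma, derivations of $C^\infty(V/K)$ are local and obey the chain rule. So $\bar F=T$ is equivalent to
\begin{equation}\label{sys}
F(dp_{i_1},\dots,dp_{i_m})=T(p_{i_1},\dots,p_{i_m})\qquad\text{for all }i_1,\dots,i_m.
\end{equation}
This is a linear system with polynomial coefficients for the components of $F$. Any solution can be averaged to an invariant one. We call $T$ \emph{polynomial} if the right hand sides are polynomials.

An invariant tensor on $V$ extends to $G\times_KV$, tangent to the fibres, and invariant tensors can be glued by partitions of unity on $Q$. So the lifting problem is local, and can be studied in slice representations.

At a point of a wall, $V=V^K\oplus V_1$ with $K$ transitive on the unit sphere of $V_1$, and $u=|v_1|^2$. For an invariant tensor $F$ on $M$, the function in (\ref{wall}) is $O(|v_1|^j)$ and is smooth in $(u,s)$. This proves that $\bar F\in\cT^m(Q)$. Conversely, a tensor satisfying (\ref{wall}) is a polynomial with smooth coefficients in $\partial_{s_i}$, $u\partial_u$ and $u\partial_u^2$. These lift to $\partial_{s_i}$ and to constant multiples of the Euler field and the dual metric of $V_1$. So every element of $\cT^m(Q)$ lifts near the points of walls.

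\begin{lemma}\label{poly}
Let $V$ be FPI or polar. Every polynomial $T\in\cT^m(V/K)$ has a polynomial lift.
\end{lemma}

\begin{pf}
Let $V$ be FPI. Let $\mathfrak a\subseteq\C[Z]$ be the ideal of those $f$ for which $fT$ has a complex polynomial lift. We claim that its zero set has codimension at least two.

Over the closed orbits of principal type, $V_\C\to Z$ is a smooth affine morphism of smooth varieties, so $\mathfrak a$ has no zeros there. In (KN) we have $K_x\cap K_\xi=K_{x+t\xi}$ for small $t\ne0$. So every other closed orbit meets $V_\C^{K_y}$ for some non-principal $y\in V$. The Zariski closure of the image of this subspace is irreducible, and is the Zariski closure of the orbit type of $y$ in $V/K$. Hence a divisor of zeros of $\mathfrak a$ would contain the image of a point $y$ over a wall.

But (\ref{sys}) has a smooth, and hence a formal, solution at such a point. By faithful flatness of completion it has a rational solution whose denominator $q\in\R[V]$ does not vanish at $y$. The average of $q^2$ over $K$ then lies in $\mathfrak a$ and is positive at $y$. This proves the claim.

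We regard tensors as functions on $Y$. If $fT=\bar F$ with $f\neq0$, the rational function $F/f$ on $X_0$ depends only on $T$. By the claim and Lemma \ref{div}, it is regular in codimension one. By Theorem \ref{normal} it is the restriction of an invariant polynomial on $Y$. The real part of the component of degree $m$ in $\xi$ of this polynomial is a lift of $T$.

Now let $V$ be polar, with section $\Sigma$ and finite Weyl group $\Pi$. Restriction identifies the polynomial invariants, and the smooth invariants, of $V$ and $\Sigma$ \cite{PT}. By the first case, $T$ lifts to an element of $\R[\Sigma\oplus\Sigma]^\Pi$. The restriction $\R[V\oplus V]^K\to\R[\Sigma\oplus\Sigma]^\Pi$ is surjective (\cite{Tev}; \cite{Me}, Corollary 2). An extension of degree $m$ in $\xi$ lifts $T$, because gradients of invariant functions are tangent to $\Sigma$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{lift}]
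It remains to solve (\ref{sys}) for $T\in\cT^m(V/K)$, where $V$ is FPI or polar. We pass from polynomials to smooth functions as in \cite{S80}. By Malgrange's theorem (\cite{Ma}, Chapter VI), a linear system with analytic coefficients and smooth right hand side has a smooth solution if it has a formal solution at every point.

Let $T^t\in\cT^m(V/K)$ be the pullback of $T$ under the dilation by $t>0$, so that
$$T^t(p_{i_1},\dots,p_{i_m})(x)=t^{-\sum\deg p_{i_a}}\,T(p_{i_1},\dots,p_{i_m})(tx).$$
Taylor's formula gives an asymptotic expansion $T^t\sim\sum_{k\ge k_0}t^kT_k$ of these functions in the $C^\infty$ topology, with homogeneous polynomial coefficients. The space $\cT^m(V/K)$ is closed under such limits, since (\ref{wall}) prescribes orders of vanishing along submanifolds of $V$. By induction on $k$, each $T_k$ lies in $\cT^m(V/K)$. By Lemma \ref{poly} it has a polynomial lift $F_k$, which we may take homogeneous of degree $k+m$ in $x$. Then $\sum F_k$ is a formal solution at $0$.

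At any other point $y$, apply this to the slice representation at $y$, which is again FPI or polar. Borel's lemma and averaging give an invariant smooth tensor $F$ near $Ky$ such that all values of $T-\bar F$ are flat at $y$. This is a formal solution at $y$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Identify both orbit spaces with $Q$. By Proposition \ref{dense}, a continuous extension $\Phi$ of the identity of $T^*\mathring Q$ is unique if it exists. So its existence and its smoothness are local questions over $Q$.

Suppose first that the action on $M$ is admissible. We may assume that $M'$ is a representation $V$ of a compact group $K$. Bihomogeneous generators $F_1',\dots,F_r'$ of $\R[T^*V]^K$ define a closed embedding $F':T^*V\sslash K\to\R^r$. By Theorem \ref{lift} there are invariant tensors $F_i$ on $M$ with $\bar F_i=\bar F_i'$. They define a smooth map $F:T^*M\sslash G\to\R^r$, which agrees with $F'$ on $T^*\mathring Q$. By density its image lies in that of $F'$, and $\Phi=(F')^{-1}\circ F$ is a continuous extension.

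By Schwarz's theorem $\Phi^*$ preserves smooth functions. It preserves brackets, because both brackets restrict to the canonical one on $T^*\mathring Q$. This proves (b). By symmetry we get (c), and in that case $\Phi$ maps pieces symplectomorphically onto pieces (\cite{BL}, Corollary 8).

For (a), let $H$ be a principal isotropy group of an arbitrary proper action. Let $\Sigma$ be the closure of $\{x\in M:G_x=H\}$, and let $\Pi=N_G(H)/H$. Choose a tube $G\times_KV$ so that $H$ is a principal isotropy group of $V$. In it $\Sigma$ is the submanifold $N_G(H)\times_{N_K(H)}V^H$. The Luna--Richardson theorem (\cite{LR}, see also \cite{S80}) says that restriction is an isomorphism
\begin{equation}\label{LR}
\R[V]^K\cong\R[V^H]^{N_K(H)}.
\end{equation}
So $\Sigma/\Pi\to M/G$ is a diffeomorphism. The action of $\Pi$ has trivial principal isotropy groups, so we have a continuous map
$$\Psi:\ T^*\Sigma\sslash\Pi\to T^*M\sslash G.$$
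By (c), applied to $\Sigma$ and its counterpart in $M'$, it suffices to prove (a) for $\Psi$.

Choose an invariant metric on $M$. Then $\Sigma$ is a union of components of $M^H$. So it is totally geodesic, and gradients of invariant functions are tangent to it. Therefore $\Psi$ is induced by the inclusion $T\Sigma\subseteq TM$, first over $\mathring Q$ and then everywhere by density. In the linear model, (KN) identifies $\Psi$ with the map $Z(N_K(H),V^H)\to Z(K,V)$, which is an isomorphism by (\ref{LR}). So $\Psi$ is a homeomorphism. It also commutes with the local geodesic flows.

For a stratum $P\subseteq Q$, consider the classes $[df_x]$, where $f\in C^\infty(Q)$ and $x$ lies over $P$. They are the classes of those $(x,\xi)\in\mu^{-1}(0)$ over $P$ with $G_{(x,\xi)}=G_x$. They form an open subset of a piece, canonically symplectomorphic to $T^*P$ (see \cite{PRS}). By continuity $\Psi$ sends $[df_x]$ to $[df_x]$, so it is the identity of $T^*P$.

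If $\xi$ is normal to the orbit of $x$, then $G_{\exp(t\xi)}=G_{(x,\xi)}$ for small $t\ne0$. So the geodesic flow moves every point of either reduction into one of the sets $T^*P$. This flow preserves the pieces and their symplectic forms. Hence $\Psi$ and $\Psi^{-1}$ map a neighborhood of each point in its piece symplectomorphically onto an open subset of a piece. Since the pieces are connected, (a) follows.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}(c), it suffices to show that every action with such an orbit space is admissible.

Suppose that $V/K$ has no walls, and let $H$ be a principal isotropy group of $V$. It is known that $H$ then acts trivially, and we recall why. Let $\mathfrak m$ be the orthogonal complement in $\fk$ of the Lie algebra of $N_K(H)$. For principal $x\in V^H$, the map $a\mapsto ax$ is an isomorphism $\mathfrak m\to(V^H)^\perp$. The square of its determinant is an $N_K(H)$-invariant polynomial of degree $2\dim\mathfrak m$. By (\ref{LR}) it defines a function on $Z$, which does not vanish on the closed orbits of principal type. As in the proof of Lemma \ref{poly}, the other closed orbits form a set of codimension at least two. So the function is constant, $\mathfrak m=0$ and $V=V^H$.

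Suppose that $Q$ is locally diffeomorphic to $W/\Gamma$, where $\Gamma$ is a finite linear group. Choose an invariant metric on $M$. By Theorem \ref{lift}, the tensor induced on $Q$ by the dual metric lifts to $W$. The lift is the pullback of $|\xi|^2$ under the homeomorphism $\Phi$, which preserves the zero sections. So it is positive definite. Hence the quotient metric on $\mathring Q$ has bounded curvature near every point of $Q$. By a theorem of Lytchak and Thorbergsson (\cite{LT}, Theorem 1.1), this implies that all slice representations of $M$ are polar.
\end{pf}

\end{document}
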